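\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\overline{K}}
\newcommand{\bP}{\overline{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}

\begin{document}
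\title{Hodge-Tate conditions via Steenbrink's complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shamoto's theorem on the Hodge-Tate condition
for Landau-Ginzburg models. It uses classical Hodge theory and no
$\mathcal{D}$-modules. An appendix compares it with the earlier proofs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:X\to\PP^1$ be a flat morphism from a connected complex projective
manifold of dimension $n$. Suppose that the fiber $D$ over $\infty$ is
reduced and has simple normal crossings. Write $Y:=X\setminus D$ and
$\w:=f_{|Y}$. Mirrors of Fano manifolds provide many such pairs $(Y,\w)$,
and this led Katzarkov-Kontsevich-Pantev \cite{KKP} to several conjectures
about them. Shamoto \cite{Sh} found a condition which implies two of the
conjectures, and expressed it by a limit mixed Hodge structure. We recall
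the two conjectures in \S\ref{i:num} and \S\ref{i:spe}. Shamoto's theorem
and the plan of a shorter proof are given in \S\ref{i:main}.

\subsection{Two kinds of Hodge numbers}\label{i:num}
Let $\Omega^p_f\subset\Omega^p_X(\log D)$ consist of the forms $\omega$ such
that $df\wedge\omega$ is again logarithmic. Let $Y_b:=f^{-1}(b)$ with
$|b|\gg0$, and let $T$ be the monodromy of $H^k(Y,Y_b)$ around infinity.
It is unipotent. With $W$ the monodromy filtration of $\log T$ centered at
$k=p+q$, put
\[
 f^{p,q}(Y,\w):=\dim H^q(X,\Omega_f^p),\qquad
 h^{p,q}(Y,\w):=\dim\Gr^W_{2p}H^{p+q}(Y,Y_b).
\]
The first conjecture says that these numbers are equal. It is false without
further hypotheses; see \cite[\S1.1]{Sh}.

\subsection{The Birkhoff problem}\label{i:spe}
As $(\lambda,\tau)$ varies, the hypercohomology of
$(\Omega_f^\bullet,\lambda d+\tau df\wedge)$ forms a graded vector bundle
$\cH_f$ with a meromorphic connection. The monodromy filtration determines an
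extension of $\cH_{f|\tau=1}$ across $\lambda=\infty$. The second conjecture
says that the resulting bundle on $\PP^1_\lambda$ is trivial, so that it
solves the Birkhoff problem. In that case $\cH_{f|\tau=1}$ is called special.

\subsection{The theorem and its proof}\label{i:main}
Together with the scaling of $(\lambda,\tau)$, the bundle $\cH_f$ is a
rescaling structure in the sense of \cite{Sh}. Hence its fiber
$V_f=\bigoplus_kV_f^k$ at $(1,0)$ has two filtrations $F$ and $W$
(\S\ref{s:res}). On the other side we have the limit mixed Hodge structure
$H^k(Y,Y_\infty)$ on relative cohomology (\S\ref{ss:st}).

\begin{theorem}[{Shamoto \cite[Theorems 1.1 and 3.30]{Sh}}]\label{main}
\leavevmode
\begin{enumerate}
\item $\cH_f$ is a nilpotent rescaling structure, and for every $k$
\[
 (V_f^k,F,W)\simeq(H^k(Y,Y_\infty;\C),F,W).
\]
\item The Hodge-Tate condition for $\cH_f$ is equivalent to all the mixed
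Hodge structures $H^k(Y,Y_\infty)$ being Hodge-Tate.
\item Under this condition, $f^{p,q}(Y,\w)=h^{p,q}(Y,\w)$ for all $p,q$, and
$\cH_{f|\tau=1}$ is special.
\end{enumerate}
\end{theorem}

The structure $H^k(Y,Y_\infty)$ is defined by a variant $A$ of Steenbrink's
complex, which has a nilpotent endomorphism $\nu$. The proof has two main
steps.

The first is to identify the residue of the connection along $\tau=0$ with
$-\nu$. In \cite{Sh} this goes through the $V$-filtration of an irregular
$\mathcal D$-module and a family of relative de Rham complexes. We only
adjoin the powers of $\tau f$ to the logarithmic forms. The connection acts
on the complex so obtained, and a one-line formula maps this complex to $A$
(Proposition \ref{residue}). The existence of the rescaling structure comes
out of the same computation.

The second is to show that the weight filtration of $H^k(Y,Y_\infty)$ is the
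monodromy filtration of $\nu$. In \cite{Sh} one computes the weight spectral
sequence and polarizes it. We factor $\nu$ through $H^{k-1}(Y_b)$, and show
that the image of the first factor is a complement to the kernel of the second
(Lemma \ref{split}). A count of weights then finishes the argument.

Besides the formalism of mixed Hodge complexes, we quote the classical
theorems of Deligne, Schmid and Steenbrink on the cohomology of the smooth
projective fiber $Y_b$. They are stated in \S\ref{ss:classical}. From
\cite{Sh} we take only definitions. The sources of the ideas are discussed in
Appendix \ref{app}. Sheaves are analytic, and cohomology has complex
coefficients unless otherwise indicated.

\section{Rescaling structures}\label{s:res}

\subsection{Definitions}
We follow \cite[\S2]{Sh}, but write $F^p$ for $F_{-p}$. Let $\C^*$ act on
$S:=\PP^1_\lambda\times\C_\tau$ by scaling both coordinates. A
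\emph{rescaling structure} is a finite sum $\cH=\bigoplus_k\cH^k$ of
$\C^*$-equivariant locally free $\cO_S(*(\lambda)_\infty)$-modules of finite
rank, each with a flat meromorphic connection $\nabla$. One requires that
$\lambda\nabla_{\tau\partial_\tau}$ and
$\lambda\nabla_{\lambda\partial_\lambda}$ preserve $\cH^k$, and that $\C^*$
acts by parallel transport where $\lambda\tau\ne0$.

Let $V^k$ be the fiber of $\cH^k$ at $(1,0)$. A vector of $V^k$ extends to an
invariant section along $\tau=0$. It lies in $F^pV^k$ if this section
vanishes to order at least $p$ at $\lambda=0$. The operator
$\nabla_{\tau\partial_\tau}$ induces the residue $N$ on $V^k$. If $N$ is
nilpotent for all $k$, then $\cH$ is called \emph{nilpotent}, and $W$ denotes
the monodromy filtration of $N$ centered at $k$. It is characterized by
\[
 NW_j\subset W_{j-2},\qquad
 N^r:\Gr^W_{k+r}\xrightarrow{\ \sim\ }\Gr^W_{k-r}\quad(r\ge1),
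\]
and it does not change when $N$ is multiplied by a non-zero scalar.

\begin{definition}
A bifiltered space $(V,F,W)$ is \emph{Hodge-Tate} if, for all $p$,
\begin{equation}\label{HT}
 W_{2p+1}=W_{2p},\qquad V=F^{p+1}\oplus W_{2p}.
\end{equation}
A nilpotent rescaling structure satisfies the \emph{Hodge-Tate condition} if
every $(V^k,F,W)$ is Hodge-Tate.\footnote{In \cite[\S2.3.3]{Sh}, $W_{2j+2}$
should be read as $W_{2j-2}$. For a mixed Hodge structure, \eqref{HT} says
that only the types $(p,p)$ occur, which is how the condition is used there.}
\end{definition}

\subsection{Homogeneous frames and speciality}
We call a global frame $(e_i)$ of $\cH^k$ \emph{homogeneous} if there are
integers $p_i$ such that the sections $v_i:=\lambda^{p_i}e_i$ are invariant.
We will construct such frames for $\cH_f$. Given one, we have
\begin{equation}\label{Fframe}
 F^pV^k=\langle\, v_i(1,0)\mid p_i\ge p\,\rangle.
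\end{equation}

Put $z:=\tau/\lambda$. In the invariant frame $(v_i)$ the connection matrix
has the form $\Theta(z)\,dz/z$. Restriction to $\lambda=1$ shows that $\Theta$
is holomorphic at $0$, with $\Theta(0)=N$. Now let $N$ be nilpotent and
restrict to $\tau=1$, where $z=1/\lambda$. Then $U:=\bigoplus_i\C\{z\}v_i$ is
the stalk at infinity of the Deligne lattice, and $U/zU$ with its residue is
identified with $(V^k,N)$. The filtration $W$ extends to a filtration
$W_\bullet U$ by $\nabla$-stable direct summands.

The \emph{skewed canonical extension} $\widehat H^k$ is the vector bundle on
$\PP^1_\lambda$ which agrees with $\cH^k_{|\tau=1}$ on $\C_\lambda$ and has
stalk $\sum_pz^pW_{2p}U$ at infinity. One calls $\cH_{|\tau=1}$
\emph{special} if all the $\widehat H^k$ are trivial. The next statement is a
case of M.~Saito's criterion \cite{SaB}.

\begin{proposition}\label{special}
Let $\cH$ be nilpotent. If $\cH^k$ has a homogeneous frame and $(V^k,F,W)$ is
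Hodge-Tate, then $\widehat H^k$ is trivial.
\end{proposition}

\begin{proof}
Let $F^pU$ be spanned by the $v_i$ with $p_i\ge p$. By \eqref{HT},
\eqref{Fframe} and Nakayama's lemma, $U=F^{p+1}U\oplus W_{2p}U$. Let $v_i'$
be the projection of $v_i$ to $W_{2p_i}U$ along $F^{p_i+1}U$. The $v'_i$ with
$p_i\le p$ lie in $W_{2p}U$ and form a basis modulo $F^{p+1}U$, so they are a
basis of $W_{2p}U$. Thus $\widehat H^k$ has the frame $(e_i)$ on
$\C_\lambda$, and the frame
\[
 z^{p_i}v_i'=e_i+\sum_{p_j>p_i}a_{ij}e_j\qquad(a_{ij}\in\C\{z\}[z^{-1}])
\]
at infinity. The transition matrix is unitriangular, so $\widehat H^k$ is an
iterated extension of trivial line bundles. It is trivial because
$H^1(\PP^1,\cO)=0$.
\end{proof}

\section{Landau-Ginzburg models}

We abbreviate $\Omega^p:=\Omega_X^p(\log D)$ and $\HH^k(-):=\HH^k(X,-)$. Let
$W_m\Omega^p$ be the subsheaf of forms with at most $m$ logarithmic factors,
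with $W_m=0$ for $m<0$. Near $D$ put $g:=1/f$ and $\theta:=dg/g$, so that
$df=-f\theta$. In suitable local coordinates $g=x_1\cdots x_\ell$, and
$\theta$ is part of a frame of $\Omega^1$. Hence, near $D$,
\begin{equation}\label{local}
 \Omega_f^p=\theta\wedge\Omega^{p-1}+g\,\Omega^p,\qquad
 g\,\Omega^p\subset W_0\Omega^p.
\end{equation}

\subsection{Steenbrink's complex}\label{ss:st}

\subsubsection{The mixed Hodge structure}
With a formal variable $\eps$ of degree $0$, define
\[
 A^k:=\bigoplus_{q\ge0}\eps^q\,(\Omega^k/W_{q-1}\Omega^k),\qquad
 \delta:=d+\eps\,\theta\wedge.
\]
The summands with $q\ge1$ are supported on $D$, so $\delta$ is defined on
all of $X$. They form a subcomplex $B$ with $A/B=\Omega^\bullet$, and $B[1]$
is Steenbrink's complex \cite{St}. Multiplication by $\eps$ is a nilpotent
endomorphism $\nu$ of $A$ with image $B$. We filter $A$ and $B$ by
\[
 F^pA^k:=\bigoplus_{q\le k-p}\eps^q\,(\Omega^k/W_{q-1}),\qquad
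 W_rA^k:=\bigoplus_{q\ge\max(0,-r)}\eps^q\,(W_{r+2q}\Omega^k/W_{q-1}).
\]
Then $\nu F^p\subset F^{p-1}$ and $\nu W_r\subset W_{r-2}$.

The rational structure is given by the same formulas, with
$(\Omega^\bullet,W)$ replaced by its rational Koszul model and the $q$-th
summand twisted by $\Q(q)$ \cite[\S4.4, \S11.2]{PS}. We have
\begin{equation}\label{grW}
 \Gr^W_rA=\bigoplus_{q\ge\max(0,-r)}\Gr^W_{r+2q}\Omega^\bullet(q),
\end{equation}
and each summand is a cohomological Hodge complex of weight $r$. Thus $A$, and
likewise $B$, is a cohomological mixed Hodge complex. By
\cite[(8.1.9)]{D3}, their spectral sequences for $F$ degenerate at $E_1$, and
$\HH^k(A)$ and $\HH^k(B)$ are mixed Hodge structures in which $W_{k+r}$ is
the image of $\HH^k(W_r)$. By definition \cite[\S3.4.3]{Sh},
\[
 H^k(Y,Y_\infty):=\HH^k(A).
\]
The maps $B\hookrightarrow A$ and $\nu:A\to B$ are defined on the rational
level as well. They induce morphisms of mixed Hodge structures
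\[
 \can:\HH^k(B)\to\HH^k(A),\qquad \var:\HH^k(A)\to\HH^k(B)(-1),
\]
whose composites in both orders are $\nu$. We omit Tate twists from now on.

\subsubsection{Classical results on the nearby fiber}\label{ss:classical}
Let $Y_\infty$ be the manifold of pairs $(x,u)\in Y\times\C$ with $g(x)=e^u$
and $|g(x)|$ small. It retracts onto $Y_b$, and $T$ is induced by
$u\mapsto u+2\pi\ii$; the orientation of the loop will not matter. Let $\Psi$
be the sheaf-theoretic restriction to $D$ of $\Omega^\bullet[u]$, where
$du=\theta$. We write its sections as $\eta=\sum_j\eta_ju^j$. By
\eqref{local}, $\Omega^\bullet/\Omega^\bullet_f$ is the relative logarithmic
de Rham complex tensored with $\cO_D$. We use the following facts.

\begin{enumerate}
\item[(C1)] For every $p$, multiplication by $\theta$ gives an exact sequence
\[
 0\to\Omega^p/\Omega_f^p\to\Omega^{p+1}/W_0\to\Omega^{p+2}/W_1\to\cdots
\]
(\cite[\S4]{St}, \cite[\S11.2]{PS}).
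\item[(C2)] Pulling back forms to $Y_\infty$ identifies $\Psi$ with the
nearby cycle complex, so that $\HH^m(\Psi)=H^m(Y_\infty)$. The map
$\Psi\to\Omega^\bullet/\Omega_f^\bullet$, $\eta\mapsto\eta_0$, is a
quasi-isomorphism (\cite[\S2]{St}, \cite[\S11.2]{PS}).
\item[(C3)] The weight filtration of the limit mixed Hodge structure
$H^m(Y_\infty)=\HH^{m+1}(B)$ is the monodromy filtration of $\nu$ centered at
$m$ (\cite{Sc}, \cite{St}; for complete proofs see \cite{SaM},
\cite[Theorem (5.2)]{GN} or \cite[\S11.3]{PS}).
\item[(C4)] Let $\Gamma$ be the fundamental group of the set of regular
values of $\w$. The $\Gamma$-module $H^m(Y_b)$ is semisimple. Its invariant
part is the image of $H^m(X)$, and hence also the image of $H^m(Y)$
(\cite[(4.1.1), (4.2.6)]{D2}).
\end{enumerate}

Give $(\Omega_f^\bullet,d)$ the filtration $F^p:=\Omega_f^{\ge p}$. By (C1),
the inclusion into the summand $q=0$ is a filtered quasi-isomorphism
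\begin{equation}\label{rho}
 (\Omega_f^\bullet,F)\longrightarrow(A,F).
\end{equation}
The degeneration at $E_1$ therefore gives
\begin{equation}\label{fpq}
 \dim\Gr_F^p\HH^{p+q}(A)=f^{p,q}(Y,\w).
\end{equation}

\subsection{The connection and its residue}

\subsubsection{A complex stable under the connection}
Let $R:=\C[\lambda,\tau]$, graded by total degree, and recall that
$z=\tau/\lambda$. Give $\Omega^\bullet(*D)[\lambda^{\pm1},\tau]$ the
differential $d_f:=d+z\,df\wedge$. It commutes with the Gauss-Manin operators
\begin{equation}\label{GM}
 \nabla_{\tau\partial_\tau}=\tau\partial_\tau+zf,\qquad
 \nabla_{\lambda\partial_\lambda}=\lambda\partial_\lambda-zf,
\end{equation}
and these commute with each other. Consider the subcomplexes $K\subset P$ of
graded $R$-modules given by
\[
 K^p:=\lambda^{-p}\,\Omega_f^p[\lambda,\tau],\qquad
 P^p:=\lambda^{-p}\sum_{j\ge0}\tau^j\,\Omega^p(jD)[\lambda,\tau].
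\]
The graded $R$-module $M^k:=\HH^k(K)$ is finitely generated. Put
\[
 \cH_f^k:=M^k\otimes_R\cO_S(*(\lambda)_\infty),
\]
with the $\C^*$-action given by the grading. By flat base change this is the
module of \cite[\S3.1]{Sh}. Its connection is the one induced by \eqref{GM},
as in \cite[\S B.3]{Sh}. The operators $\lambda\nabla_{\tau\partial_\tau}$
and $\lambda\nabla_{\lambda\partial_\lambda}$ do not preserve $K$, but they
preserve $P$. By the next lemma they act on $M^k$.

\begin{lemma}\label{KP}
The inclusion $K\subset P$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two complexes agree on $Y$, so we work at a point of $D$. Put
$P_m^p:=\lambda^{-p}\sum_{j=0}^m(\tau f)^j\Omega^p[\lambda,\tau]$ and
$P_{-1}:=0$. Then $dP_m\subset P_m$ and $d_fP_m\subset P_{m+1}$.

Let $x\in P^p_m$ satisfy $d_fx\in K$. Write
$x\equiv\lambda^{-p}(\tau f)^m\omega$ modulo $P_{m-1}$, with
$\omega\in\Omega^p[\lambda,\tau]$. Then
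\[
 d_fx\equiv\lambda^{-p}z\,(\tau f)^m\,df\wedge\omega \pmod{P_m}.
\]
Since $K\subset P_m\subset f^m\Omega^\bullet[\lambda^{\pm1},\tau]$, the form
$df\wedge\omega$ is logarithmic. That is,
$\omega\in\Omega_f^p[\lambda,\tau]$. If $m=0$, this says that $x\in K$. If
$m>0$, write $\omega=\theta\wedge\alpha+g\beta$ by \eqref{local}. Then
\[
 x+d_f\bigl(\lambda^{1-p}(\tau f)^{m-1}\alpha\bigr)\in P_{m-1}.
\]
By induction $x\in K+d_fP$. Hence $P/K$ is acyclic.
\end{proof}

\subsubsection{The residue}
Invert $\lambda$ and take the part of degree zero. This exact operation
amounts to setting $\lambda=1$. It turns $K\subset P$ into a
quasi-isomorphism
\[
 \bK:=\Omega_f^\bullet[z]\ \subset\
 \bP:=\bigoplus_{j\ge0}z^j\,\Omega^\bullet(jD),
\]
and $\nabla_{\tau\partial_\tau}$ into $\xi:=z\partial_z+zf$. Both complexes
have no $z$-torsion, so
\begin{equation}\label{modz}
 \Omega_f^\bullet=\bK/z\bK\longrightarrow\bP/z\bP
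\end{equation}
is a quasi-isomorphism too. Since $\xi z=z(\xi+1)$, the operator $\xi$ acts
on $\bP/z\bP$.

\begin{proposition}\label{residue}
The formula
\[
 \pi(\xi^j\omega):=(-\eps)^j\omega\qquad(\omega\in\Omega^\bullet,\ j\ge0)
\]
defines a quasi-isomorphism $\pi:\bP/z\bP\to A$ with $\pi\xi=-\nu\pi$.
\end{proposition}

\begin{proof}
On $Y$ both complexes are $\Omega_Y^\bullet$, and $\xi=\nu=0$. Near $D$,
\[
 \bP/z\bP=\Omega^\bullet\oplus\bigoplus_{j\ge1}(zf)^j
   (\Omega^\bullet/g\Omega^\bullet)
 =\Omega^\bullet\oplus\bigoplus_{j\ge1}\xi^j
   (\Omega^\bullet/g\Omega^\bullet).
\]
Indeed, for $j\ge1$ the form $\xi^j\omega$ is $\omega$ times a monic
polynomial of degree $j$ in $zf$ without constant term. As
$g\Omega^\bullet\subset W_0$, the map $\pi$ is well defined, and
$\pi\xi=-\nu\pi$. For $\omega\in\Omega^\bullet$ we have
\[
 d_f\omega=d\omega-\xi(\theta\wedge\omega),\qquad\text{so}\qquad
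 \pi d_f\omega=d\omega+\eps\,\theta\wedge\omega=\delta\pi\omega.
\]
Since $\xi$ commutes with $d_f$ and $\nu$ with $\delta$, it follows that $\pi$
is a morphism of complexes. Its composite with \eqref{modz} is \eqref{rho}.
Hence it is a quasi-isomorphism.
\end{proof}

\subsubsection{Freeness and the Hodge filtration}

\begin{proposition}\label{free}
$\cH_f$ is a nilpotent rescaling structure, and each $\cH^k_f$ has a
homogeneous frame. The map \eqref{rho} induces
$(V_f^k,F,N)\simeq(\HH^k(A),F,-\nu)$.
\end{proposition}

\begin{proof}
Put $G^k:=\HH^k(\bK)=\HH^k(\bP)$. It is a finitely generated $\C[z]$-module,
with $M^k[\lambda^{-1}]=G^k[\lambda^{\pm1}]$ and $V_f^k=G^k/zG^k$. By
Proposition \ref{residue} we have an exact sequence
\[
 \HH^{k-1}(A)\longrightarrow G^k\xrightarrow{\ z\ }G^k\longrightarrow\HH^k(A),
\]
compatible with the operators $-\nu$, $\xi+1$, $\xi$, $-\nu$ on its four
terms. So $\xi+1$ is nilpotent on $\Ker z$. Also $\xi$ is nilpotent on
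$G^k/zG^k$, and hence $\xi-j$ is nilpotent on $z^jG^k/z^{j+1}G^k$ for
$j\ge0$. Thus $-1$ is not an eigenvalue of $\xi$ on any $G^k/z^mG^k$. But
$\Ker z$ embeds in $G^k/z^mG^k$ for large $m$. Therefore $\Ker z=0$ for all
$k$. We conclude that
\[
 (V_f^k,N)\simeq(\HH^k(A),-\nu),\qquad
 \rank M^k=\rank G^k=\dim\HH^k(A).
\]

Now consider the spectral sequence of graded $R$-modules
\[
 E_1^{p,q}=\lambda^{-p}H^q(X,\Omega_f^p)\otimes R\ \Longrightarrow\ M^{p+q}.
\]
By \eqref{fpq}, the first page and the abutment have the same rank. So all
differentials vanish over the fraction field of $R$. By induction on the page
they are maps between free modules, and so they vanish. We can therefore lift
bases of the spaces $\lambda^{-p}H^{k-p}(X,\Omega_f^p)$ to a basis $(e_i)$ of
$M^k$, where $e_i$ has degree $-p_i$ and comes from $\HH^k(K^{\ge p_i})$.
This is a homogeneous frame. The sum of the two operators \eqref{GM} is the
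Euler operator, so $\C^*$ acts by parallel transport. Hence $\cH_f$ is a
nilpotent rescaling structure.

Finally, the basis vector $v_i(1,0)$ of $V_f^k\simeq\HH^k(A)$ comes from
$\HH^k(\Omega_f^{\ge p_i})$, so it lies in $F^{p_i}\HH^k(A)$. By \eqref{fpq},
the number of indices with $p_i\ge p$ is $\dim F^p\HH^k(A)$. In view of
\eqref{Fframe}, the two filtrations $F$ agree.
\end{proof}

\subsection{Monodromy and weights}

\subsubsection{Topological meaning of $\nu$}
Define the complex
\[
 C^k:=\Omega^k\oplus\Psi^{k-1},\qquad d(\omega,\eta):=(d\omega,\omega-d\eta).
\]
By (C2) it computes the relative cohomology of $Y_\infty\to Y$, so
$\HH^k(C)=H^k(Y,Y_b)$. The monodromy acts on $C$ as
$\exp(2\pi\ii\,\partial_u)$, where
$\partial_u(\omega,\eta):=(0,\partial_u\eta)$.

\begin{lemma}\label{top}
There are isomorphisms $\HH^k(A)\simeq H^k(Y,Y_b)$ and
$\HH^k(B)\simeq H^{k-1}(Y_b)$ under which $\can$ is the coboundary map and
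$\var$ is induced by $(\omega,\eta)\mapsto\partial_u\eta$. In particular,
$T=\exp(2\pi\ii\,\nu)$.
\end{lemma}

\begin{proof}
Define $\phi:C^k\to A^k$ and $h:C^k\to B^{k-1}$ by
\[
 \phi(\omega,\eta):=\omega+\eps\,\theta\wedge\eta_0,\qquad
 h(\omega,\eta):=\eps\,\eta_0.
\]
From $(d\eta)_0=d\eta_0+\theta\wedge\eta_1$ we get $\phi d=\delta\phi$ and
\[
 (\delta h+hd)(\omega,\eta)
 =\eps\,\omega+\eps^2\theta\wedge\eta_0-\eps\,\theta\wedge\eta_1
 =(\nu\phi-\phi\,\partial_u)(\omega,\eta).
\]
By (C1) and (C2), $\phi$ restricts to a quasi-isomorphism $\Psi[-1]\to B$.
It induces the identity on the quotient $\Omega^\bullet$, so it is a
quasi-isomorphism. The last formula shows that $\nu\phi$ and
$\phi\,\partial_u$ are homotopic as maps $C\to B$.
\end{proof}

\begin{lemma}\label{split}
$\HH^k(B)=\Ker(\can)\oplus\Image(\var)$.
\end{lemma}

\begin{proof}
By Lemma \ref{top} and (C4), $\Ker(\can)$ is the space of
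$\Gamma$-invariants in $H^{k-1}(Y_b)$.

Let $\Var:H^k(Y,Y_b)\to H^{k-1}(Y_b)$ be the topological variation
$(\omega,\eta)\mapsto T\eta-\eta$. It is the composite of the automorphism
$(e^{2\pi\ii\nu}-1)/\nu$ of $H^k(Y,Y_b)$ with $\var$. So $\var$ and $\Var$
have the same image.

The compact manifold with boundary $Z:=\{|f|\le|b|\}$ is a deformation
retract of $Y$, and $\partial Z\setminus Y_b\simeq Y_b\times(0,1)$.
Integration along the interval gives
$H^k(\partial Z,Y_b)\simeq H^{k-1}(Y_b)$. The exact sequence of the triple
$(Z,\partial Z,Y_b)$ becomes
\[
 H^k(Z,Y_b)\longrightarrow H^{k-1}(Y_b)\longrightarrow H^{k+1}(Z,\partial Z).
\]
The first arrow is $\Var$, up to sign and a power of $T$, because a cocycle
$(\omega,\eta)$ satisfies $\omega=d\eta$ on $Y_\infty$. Under
Poincar\'e-Lefschetz duality the second arrow is, up to sign, the transpose
of the restriction $H^{2n-k-1}(Z)\to H^{2n-k-1}(Y_b)$. By (C4),
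$\Image(\var)$ is therefore the annihilator of the $\Gamma$-invariants in
$H^{2n-k-1}(Y_b)$. The cup product pairing is $\Gamma$-invariant, so
\[
 \Image(\var)=\sum_{\gamma\in\Gamma}(\gamma-1)H^{k-1}(Y_b).
\]
In a semisimple module this subspace is a complement to the invariants.
\end{proof}

\subsubsection{The weight filtration}

\begin{proposition}\label{weight}
The weight filtration of $V:=\HH^k(A)$ is the monodromy filtration of $\nu$
centered at $k$.
\end{proposition}

\begin{proof}
We know that $\nu W_j\subset W_{j-2}$. The kernel of the surjection
$\nu:A\to B$ is $\bigoplus_q\eps^q(W_q/W_{q-1})$, which is contained in
$W_0A$. Also $W_{-1}A\subset B$. Passing to hypercohomology, we get
\begin{equation}\label{bounds}
 \Ker(\var)\subset W_kV,\qquad W_{k-1}V\subset\Image(\can).
\end{equation}
Put $L:=\Image(\var)\subset\HH^k(B)$. For $r\ge1$, the map $\nu^r$ factors as
\[
 \Gr^W_{k+r}V\xrightarrow{\ \var\ }\Gr^W_{k+r-2}L
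 \xrightarrow{\ \nu^{r-1}\ }\Gr^W_{k-r}L
 \xrightarrow{\ \can\ }\Gr^W_{k-r}V.
\]
We check that the three arrows are bijective, using the exactness of $\Gr^W$
on mixed Hodge structures. For the first arrow, $\var:V\to L$ is surjective
and its kernel has weights at most $k$ by \eqref{bounds}. For the second,
Lemma \ref{split} is a decomposition into $\nu$-stable mixed Hodge
substructures, so (C3) with $m=k-1$ holds for the summand $L$. For the third,
Lemma \ref{split} shows that $\can$ maps $L$ isomorphically onto
$\Image(\can)$, which contains $W_{k-1}V$ by \eqref{bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{free} gives the rescaling structure and an isomorphism
$V_f^k\simeq H^k(Y,Y_\infty;\C)$ which respects $F$ and takes $N$ to $-\nu$.
By Proposition \ref{weight} it respects $W$. This proves (1), and (2) follows.

By Lemma \ref{top} and Proposition \ref{weight}, we have
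$h^{p,q}(Y,\w)=\dim\Gr^W_{2p}\HH^{p+q}(A)$. Under \eqref{HT} this number equals
$\dim\Gr_F^p\HH^{p+q}(A)$, which is $f^{p,q}(Y,\w)$ by \eqref{fpq}.
Speciality follows from Proposition \ref{special}, applied to the frames of
Proposition \ref{free}. This proves (3). \qed

\section{Examples}

\begin{proposition}
Suppose that $X$, the components of $D$, and all their intersections have
cohomology only of the types $(p,p)$. Then $\cH_f$ satisfies the Hodge-Tate
condition.
\end{proposition}

\begin{proof}
By \eqref{grW} and the Poincar\'e residue, each $\Gr^W_j\HH^k(A)$ is a
subquotient of a sum of Tate twists of these cohomology groups. Apply
Theorem \ref{main} (2).
\end{proof}

\begin{example}[cf.\ {\cite[\S4.1]{Sh}}]
The proposition applies to a rational elliptic surface whose fiber $D$ is a
cycle of at least two smooth rational curves. Here $H^1(X)=0$, so for $k=2$
Lemma \ref{split} says that $\can$ is injective and $\var$ is surjective. On
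$H^1(Y_b)$ the operator $\nu$ is one Jordan block of size $2$. Hence on
$H^2(Y,Y_b)$ it has one block of size $3$, and all other blocks have size $1$.
The cup product with $c_1$ on a del Pezzo surface has the same shape.
\end{example}

\appendix
\section{Relation to earlier work}\label{app}

\subsection{Other proofs}
The proof in \cite{Sh} takes the local freeness of $\cH_f$ from
Esnault-Sabbah-Yu, Kontsevich and M.~Saito \cite{ESY}, \cite{KKP}. It takes
the connection and the $V$-filtration from Mochizuki \cite{Mo}; see also
Sabbah-Yu \cite{SY}. It then compares the residue with $\nu$ through the
relative de Rham complexes of \cite{KKP}. Our \S3.2 and Lemma \ref{top}
replace these steps. For the weights, \cite{Sh} repeats for $A$ the argument
by which Guill\'en and Navarro Aznar \cite{GN} prove (C3), quoting their
theorem on polarized Hodge-Lefschetz modules. We quote (C3) itself, together
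with (C4). The passage from the fiber to the pair is Lemma \ref{split} and
Proposition \ref{weight}.

The statement on Hodge numbers has other treatments. Sabbah \cite{Sab18}
proves it for weakly tame functions on affine manifolds, using his work on the
Fourier transform \cite{Sab97}. Harder \cite{Ha} identifies $f^{p,q}(Y,\w)$
with the dimensions of the Hodge graded pieces of $H^{p+q}(Y,Y_b)$. Qin and
Zhang \cite{QZ} show that irregular and limit Hodge numbers agree for every
regular function on a smooth quasi-projective variety. This equality of
dimensions holds far beyond our setting. Its proof uses mixed Hodge modules and
a stationary phase formula.

\subsection{Sources of the ideas}
The complex $A$ is a model of Beilinson's maximal extension \cite{Be}, and
$\can$ and $\var$ come from its two standard exact sequences. Its relation
with $\Omega_f^\bullet$ is due to M.~Saito \cite[Appendix E]{ESY}, and its
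relation with the limit $\tau\to0$ goes back to Sabbah \cite{Sab97}.
Proposition \ref{residue} realizes the latter by an explicit map.

Modules generated by the powers of $\tau f$ occur in Mochizuki's computation
of the $V$-filtration \cite[\S2]{Mo}, and Lemma \ref{KP} is an elementary
counterpart of his comparison theorem. The eigenvalue argument in Proposition
\ref{free} is a standard one for logarithmic connections. Lemma \ref{top}
extends Steenbrink's description of the monodromy \cite{St} to the mapping
cone. Results close to Proposition \ref{weight}, on extensions of a pure Hodge
module on the affine line by a constant one, were obtained by Sabbah
\cite[Appendix]{MT} and Dimca-Saito \cite{DS}. The relevance of M.~Saito's
criterion to speciality is pointed out in \cite[\S2.4]{Sh}.

\end{document}
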